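# Mobility edges of the cavity back-action potential at arbitrary cooperativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom in an optical lattice, coupled to an incommensurate cavity mode, moves in the potential $V\arctan(-\delta+C\cos^2\pi\beta n)$. Mobility edges in this model have so far been inferred from finite lattices. We prove that they exist on the infinite lattice. For the golden mean and an interval of frequencies around it, we give an explicit depth $V$ with a mobility edge for every cooperativity $C\neq0$, provided the atom does not sweep the cavity through resonance. For every irrational $\beta$ and every detuning, we prove the existence of mobility edges at large and at small $|C|$. At small $|C|$ there are at most two edges, and we compute their position and its dependence on $\beta$. The main tool is a lower bound on the measure of the extended spectrum that holds for general even potentials.

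## I. Introduction

In the Aubry–André model all eigenstates localize at the same depth of the quasiperiodic potential [1,2]. Higher harmonics break the self-duality behind this fact, and extended and localized states can then occupy different parts of one spectrum.

Proofs of such mobility edges are available in special situations. Some potentials are exactly solvable, such as that of Ganeshan, Pixley and Das Sarma [3,4]. Avila's global theory treats small perturbations of the cosine [5]. Coexistence is also known for certain very large or sharply peaked potentials [6,7]. For general potentials there are approximate formulas [8].

Cavity back-action produces a potential for which no exact solution is known. Rojan *et al.* studied its ground state [9]. Major, Morigi and Zakrzewski diagonalized chains of 1000 sites and found mobility edges that depend on the ratio $\beta$ of the two wavelengths [10]. They left open whether a second edge can occur. We know of no proof of a mobility edge for this potential.

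Here we give one that needs no small parameter. It uses the four phases at which the lattice has a reflection symmetry. Traces over these reflections yield the bandwidth of the Aubry–André model [11] and, as Gorodetski and Kleptsyn recently showed, the moments of Lebesgue measure on its spectrum [12]. Those arguments rely on Chambers' formula for the cosine. We instead write the traces as spectral shift functions, in the spirit of Ref. [13], and compare them with those of the long-range dual model. This gives inequalities valid for general even potentials.

Section II introduces the model. Section III states and proves the results, and Sec. IV discusses their limits.

## II. Model

### A. The cavity potential

In units of the hopping, the tight-binding Hamiltonian of Refs. [9,10] is

$$(H_\theta\psi)_n=\psi_{n+1}+\psi_{n-1}+v(\theta+n\alpha)\psi_n,\qquad v(x)=V\arctan[-\delta+C\cos^2(x/2)].\tag{1}$$

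Here $\alpha=2\pi\beta$ with $\beta$ irrational, $V>0$ and $C\ne0$. Reference [10] takes $\theta=0$. The sign of the hopping is immaterial. We call the parameters *off-resonant* if $\delta/C\notin(0,1)$, so that the effective detuning never changes sign. This includes $\delta=0$ for every $C$.

Define

$$\Theta=|\arctan(C-\delta)+\arctan\delta|,\qquad \Theta'=|\arctan(C-\delta)-\arctan\delta|,$$

$$T=\tan(\Theta/2),\qquad \tau=T\tan(\Theta'/2)\in[0,1).$$

Subtract from $v$ its mid value, reverse the sign of the energy if $C>2\delta$, and shift $x$ by $\pi$ if necessary so that the maximum is at $x=0$. Then $\tan(v/V)$ is a Möbius function of $\cos x$ with values $\pm T$ at $\cos x=\pm1$ and modulus $\cot(\Theta'/2)$ at infinity. This gives the normal form used from now on:

$$v(x)=2u\,f(\cos x),\qquad u=\frac{V\Theta}{4},\qquad f(t)=\frac{1}{\arctan T}\arctan\Big(T\,\frac{t-\tau}{1-\tau t}\Big).\tag{2}$$

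The off-resonant condition becomes $\Theta'\ge\Theta$, that is, $T^2\le\tau$.

Let $\rho=\tan(\Theta/4)$, write $\tau=2c/(1+c^2)$ with $0\le c<1$, and set

$$\omega(q)=\frac{c+iq}{1+icq},\qquad z=\omega(\rho)=re^{i\varphi},\qquad 0<\varphi\le\pi/2 .$$

With $\zeta=(e^{ix}-c)/(1-ce^{ix})$ we have $v=2V\,\mathrm{Re}\arctan(\rho\zeta)$. Moreover, $2\arctan(\rho\zeta)$ equals $-i\ln[(1-\bar ze^{ix})/(1-ze^{ix})]$ plus a constant. The Fourier coefficients of $v=\sum_k v_ke^{ikx}$ are therefore

$$v_{k}=v_{-k}=V\,\frac{\mathrm{Im}\,z^k}{k},\qquad k\ge1.\tag{3}$$

Locating the branch points of Eq. (1) gives $z+1/z=2(|C-2\delta|-2i)/|C|$. Thus $r$ is small when $|C|\ll\sqrt{1+\delta^2}$.

### B. Extended and localized spectrum

The spectrum $\Sigma$ does not depend on $\theta$. Let $L(E)$ be the Lyapunov exponent, and split $\Sigma$ into $\Sigma_0=\{L=0\}$ and $\Sigma_+=\{E\in\Sigma:L>0\}$. We write $|\cdot|$ for Lebesgue measure and use two known facts.

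**(F1)** For every phase, $\Sigma_0$ is an essential support of the absolutely continuous spectrum of $H_\theta$ and of its half-line restrictions. For almost every $E\in\Sigma_0$ the operator is reflectionless: the right and left Weyl solutions at $E+i0$ are complex conjugate up to a factor [14–16].

**(F2)** $L$ is continuous [17]. For Diophantine $\beta$, such as the golden mean, and all $\theta$ outside a set of Hausdorff dimension zero, the spectrum in $\Sigma_+$ is pure point with exponentially decaying eigenfunctions [18]. At a fixed phase, such as $\theta=0$, this holds for almost every $\beta$ [19].

We say that there is a *mobility edge* if $|\Sigma_0|>0$ and $\Sigma_+\ne\emptyset$. The energy dividing the two kinds of states may lie in a gap.

## III. Excitation spectrum and mobility edges

The extended states are controlled by

$$K=\frac1{\arctan\rho}\int_0^\rho\frac{1+\nu(q)}{1-q^2}\,dq,\qquad \nu^2=(\mathrm{Re}\,\omega)^2+\Big(\frac{2q\,\mathrm{Im}\,\omega}{1+q^2}\Big)^2 .\tag{4}$$

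For the localized states, put $\gamma=|\cos\pi\beta|$, $g=1-2\gamma^2$, and

$$A=-\frac{f(\gamma)+f(-\gamma)}2,\quad B=\frac{f(\gamma)-f(-\gamma)}2,\quad D=\frac{f(g)-f(-g)}2,\quad W=\frac{1-D}2-B^2,$$

$$G(\kappa)=\frac{1+D}{2}\,\kappa+\frac{\kappa^3}{3(1+\kappa)}-W-\frac{A^2}{\kappa}.\tag{5}$$

Since $|D|\le1$, the function $G$ is increasing for $\kappa>0$.

**Theorem 1.** *For all $C\neq0$, all $\delta$ and all irrational $\beta$:*

*(i) $|\Sigma_0|\ge4(1-Ku)$.*

*(ii) $|\Sigma_+|\ge4(u-1)$. If $u=1/(1+\kappa)$ with $\kappa>0$ and $G(\kappa)<0$, then $|\Sigma_+|>0$.*

*Hence there is a mobility edge at $V=4/[\Theta(1+\kappa)]$ whenever $\kappa>K-1$ and $G(\kappa)<0$.*

Let $\|\beta\|$ be the distance from $\beta$ to the nearest integer. For the golden mean, $\|\beta\|=0.3819\ldots$

**Theorem 2.** *Let $\beta$ be irrational.*

*(a) Suppose $3/8\le\|\beta\|\le2/5$. For all off-resonant $(C,\delta)$ there is a mobility edge throughout an open interval of depths containing*

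$$V_*=\frac{4}{\Theta(1+\kappa_0)},\qquad \kappa_0=\min\{c+0.22\,\tau(1+c),\ 5/4\}.\tag{6}$$

*(b) Fix any $\beta$, any $\delta$ and the sign of $C$, and let $\Theta_\infty=\pi/2+\mathrm{sgn}(C)\arctan\delta$. If $V<1/\mathrm{artanh}[\sin(\Theta_\infty/2)]$, there is a mobility edge for all sufficiently large $|C|$.*

*(c) There is an absolute constant $r_0>0$ such that the following holds for $r\le r_0$ and every $\beta$. If $\lambda=v_1\in[1/2,2]$, then $L=\max\{0,\Lambda\}$ on $\Sigma$. Here $\Lambda$ is a strictly concave function of $e=(E-v_0)/\lambda$, and*

$$\Lambda=\ln\lambda+re\cos\varphi+r^2\Big[\frac{\sin^2\varphi}{3}\Big(1-e^2-\frac{2\cos2\pi\beta}{\lambda^2}\Big)-\cos^2\varphi\,\Big(\frac{e^2}{2}+\frac1{\lambda^2}\Big)\Big]+O(r^3),\tag{7}$$

*with a uniform error term. There are thus at most two edges, and at least one occurs for an open interval of depths. For $\delta=C/2$ both occur.*

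For example, at $\delta=0$ Eq. (6) gives $V_*\approx2.78$ for $C=-2$, and $V_*\to32/(9\pi)$ as $|C|\to\infty$.

### A. Four reflections and their duals

This subsection uses only that $v$ is real and even, and that the Hankel matrices

$$\Gamma_j=(v_{n+n'+j})_{n,n'\ge0},\qquad j=1,2,$$

are trace class. This implies $\sum|v_k|<\infty$.

We recall Krein's spectral shift function [20]. If $H_1-H_2$ is trace class, there is a unique compactly supported $\xi\in L^1$ with $\mathrm{tr}[F(H_1)-F(H_2)]=\int F'\xi\,dE$ for all polynomials $F$. It has three properties that we need:

- It is additive along chains of operators.
- $\pi\xi$ is the argument of the perturbation determinant at $E+i0$. In particular, $\xi$ is an integer outside both spectra.
- $\xi=\xi^+-\xi^-$ with $\xi^\pm\ge0$, where $\int\xi^\pm$ is the trace of the positive or negative part of $H_1-H_2$.

The operator $H_\theta$ commutes with the reflection $n\mapsto j-n$ when $\theta+j\alpha/2$ equals $0$ or $\pi$. We label these two cases $+$ and $-$. The reflection is about a site for $j=0$ and about a bond for $j=1$.

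Let $s_\pm$ (site) and $b_\pm$ (bond) be the shift functions of the even sector relative to the odd sector. In the site case we add to the odd sector one decoupled level at an energy $-M$ below all spectra, and consider only $E>-M$. With $m=\langle1|(E+i0-H_{[1,\infty)})^{-1}|1\rangle$ evaluated at the relevant phase,

$$s_\pm=\frac1\pi\arg[E-v(\theta)-2m],\qquad b_\pm=\frac1\pi\arg\frac{1-m}{1+m}.\tag{8}$$

All four functions lie in $[0,1]$. By (F1), $m$ is real almost everywhere outside $\Sigma_0$, so they equal $0$ or $1$ there.

On $\Sigma_0$ the operator is reflectionless. In the site case the diagonal Green function $[E-v(\theta)-2m]^{-1}$ is then imaginary. In the bond case the ratio $\psi_1/\psi_0$ is $m$ for the right Weyl solution and $1/m$ for the left one, so $|m|=1$. Thus all four functions equal $1/2$ on $\Sigma_0$.

The antidiagonal sums $\mathcal T=\sum_nF(H)_{n,j-n}$ are the differences of the even and odd traces. Therefore

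$$\mathcal T^b_\pm=\int F'b_\pm\,dE,\qquad \mathcal T^s_\pm=F(-M)+\int F's_\pm\,dE.\tag{9}$$

The dual Hamiltonian is

$$(\hat H_\vartheta\psi)_n=\sum_kv_k\psi_{n+k}+2\cos(\vartheta+n\alpha)\psi_n .$$

It has four reflections of the same kind, and we define $\hat s_\pm$, $\hat b_\pm$ and $\hat{\mathcal T}$ in the same way. To relate the two sets, consider

$$(U_{lk}\psi)_n=e^{ik[\theta+(n+l/2)\alpha]}\psi_{n+l},\qquad(\hat U_{lk}\psi)_n=e^{-il[\vartheta+(n+k/2)\alpha]}\psi_{n+k}.$$

Both families obey $U_{lk}U_{l'k'}=e^{i\alpha(lk'-kl')/2}U_{l+l',k+k'}$. Now $H=U_{1,0}+U_{-1,0}+\sum_k v_kU_{0k}$, and $\hat H$ is the same expression in $\hat U$. So $H$ and $\hat H$ represent one element of the irrational rotation algebra. That algebra is simple, hence $\hat H_\vartheta$ also has spectrum $\Sigma$.

For the same reason, $F(H)=\sum F_{lk}U_{lk}$ and $F(\hat H)=\sum F_{lk}\hat U_{lk}$ have the same absolutely summable coefficients. Let $\phi_{ii'}$ be the sum of $F_{lk}$ over $l\equiv i$, $k\equiv i'$ modulo 2. These are the four known flip traces of the rotation algebra [21]. Reading off the antidiagonals gives

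$$\mathcal T^s_\pm=\phi_{00}\pm\phi_{01},\quad \mathcal T^b_\pm=\phi_{10}\pm\phi_{11},\quad \hat{\mathcal T}^s_\pm=\phi_{00}\pm\phi_{10},\quad \hat{\mathcal T}^b_\pm=\phi_{01}\pm\phi_{11}.$$

A compactly supported integrable function is determined by its moments. Hence, almost everywhere,

$$\hat s_+-\hat s_-=b_++b_-,\qquad \hat b_+-\hat b_-=b_+-b_-,\qquad \hat b_++\hat b_-=s_+-s_-.\tag{10}$$

### B. Extended states

**Proposition.** *Let $v$ be real and even, with $\Gamma_1$ and $\Gamma_2$ trace class. Then, for every irrational $\beta$,*

$$|\Sigma_0|\ge4\big(1-\|\Gamma_1\|_1-\|\Gamma_2\|_1\big).\tag{11}$$

For $v=2\lambda\cos x$ with $0\le\lambda\le1$, the right side is $4-4\lambda$, the exact bandwidth.

*Proof.* For a dual bond reflection, the even and odd sectors differ by $2\Gamma_1$. Therefore $\int|\hat b_\pm|\le2\|\Gamma_1\|_1$.

For a dual site reflection we pass from the even to the odd sector in two steps. First we decouple the site $n=0$ and move its energy to $-M$. The shift function of this step is $\pi^{-1}$ times the argument of an inverse diagonal Green function, so it lies in $[0,1]$. What remains differs from the odd sector by $2\Gamma_2$. Call the shift function of this second step $\xi_\pm$. Then $0\le\hat s_\pm-\xi_\pm\le1$, and $\int(\xi_+^++\xi_-^-)=2\|\Gamma_2\|_1$.

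On $\Sigma_0$ we have $b_++b_-=1$. Outside $\Sigma_0$ this sum is $0$, $1$ or $2$:

- If it is $1$, then $|b_+-b_-|=1$, and Eq. (10) gives $|\hat b_+|+|\hat b_-|\ge1$.
- If it is $2$, Eq. (10) gives $\xi_+-\xi_-\ge1$.

In all cases,

$$b_++b_-\le\mathbf 1_{\Sigma_0}+|\hat b_+|+|\hat b_-|+2(\xi_+^++\xi_-^-).$$

By Eq. (9) with $F(E)=E$, each $b_\pm$ has integral $2$. Integrating the last inequality gives Eq. (11). ∎

We now estimate the trace norms for the cavity potential. Write Eq. (3) as $v_k=V\,\mathrm{Im}\int_c^z\omega^{k-1}d\omega$, along the path $\omega(q)$. This gives

$$\Gamma_j=V\int_0^\rho\mathrm{Re}\,[\omega^{j-1}\mathbf w\mathbf w^{\mathsf T}]\,dq,\qquad \mathbf w_n=\frac{\sqrt{1-c^2}}{1+icq}\,\omega^n .$$

Geometric sums give $\mathbf w^\dagger\mathbf w=1/(1-q^2)$ and $\mathbf w^{\mathsf T}\mathbf w=1/(1+q^2)$. So $\mathrm{Re}\,\mathbf w$ and $\mathrm{Im}\,\mathbf w$ are orthogonal, with squared norms $1/(1-q^4)$ and $q^2/(1-q^4)$.

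In the plane of these two vectors, the integrand is a $2\times2$ matrix with nonpositive determinant. Its trace norm is the difference of its eigenvalues. This equals $1/(1-q^2)$ for $j=1$ and $\nu/(1-q^2)$ for $j=2$. Since $u=V\arctan\rho$, we obtain $\|\Gamma_1\|_1+\|\Gamma_2\|_1\le Ku$, which proves Theorem 1(i).

Because $\nu\le|\omega|<1$, we also have

$$Ku<2V\,\mathrm{artanh}\,\rho=V\,\mathrm{artanh}[\sin(\Theta/2)].\tag{12}$$

### C. Localized states

Consider $\chi=b_++b_--s_++s_-$. It satisfies $\chi\ge-1$ everywhere and equals $1$ on $\Sigma_0$.

Outside $\Sigma$ the function $\hat b_+$ is an integer, and Eq. (10) gives $2\hat b_+=s_+-s_-+b_+-b_-$. So $\chi$ is an even integer there, and hence nonnegative. Consequently

$$\chi\ge-\mathbf 1_{\Sigma_+}\quad\text{almost everywhere.}\tag{13}$$

The moments $M_k=\int E^k\chi\,dE$ follow from Eq. (9) by counting lattice paths. Let $a$ be the potential on the central site or bond, and let $a'$ be its value next to the central site. The traces are:

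| $F$ | $E$ | $E^2$ | $E^3$ |
|---|---|---|---|
| $\mathcal T^s$ | $a$ | $a^2+4$ | $a^3+6a+6a'$ |
| $\mathcal T^b$ | $2$ | $4a$ | $6a^2+8$ |

For the two sites, $a=\pm2u$ and $a'=2uf(\mp g)$. For the two bonds, $a=2uf(\pm\gamma)$ in some order. Hence

$$M_0=4(1-u),\qquad M_1=-8uA,\qquad M_2=16u^2(A^2+B^2)+\tfrac{16}3(1-u^3)-8u(1-D).$$

For the cosine, $M_2$ reduces to the second moment found in Ref. [12].

Integrating Eq. (13) gives $|\Sigma_+|\ge-M_0=4(u-1)$. For $u=1/(1+\kappa)<1$, take $E_0=M_1/M_0$. Then

$$\int(E-E_0)^2\chi\,dE=M_2-\frac{M_1^2}{M_0}=16u^2G(\kappa).$$

If this is negative, Eq. (13) forces $|\Sigma_+|>0$. This proves Theorem 1(ii).

### D. Arbitrary cooperativity near the golden mean

To prove Theorem 2(a) we show that $K<1+\kappa_0$ and $G(\kappa_0)<0$. Both inequalities are strict, so they persist for nearby $\kappa$.

*Bound on $K$.* Since $T\le1$, we have $\rho\le\sqrt2-1$. Equation (12) then gives $K<8\ln(1+\sqrt2)/\pi<9/4$.

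Next, $4\rho^2\le T^2\le\tau\le2c$. For $0\le q\le\rho$,

$$c\le\mathrm{Re}\,\omega\le c+c(1-c^2)q^2,\qquad 0\le\mathrm{Im}\,\omega\le(1-c^2)q .$$

The inequality $\sqrt{a^2+b^2}\le a+b^2/(2a)$ yields $\nu\le c+(1-c^2)(cq^2+q^4/\rho^2)$.

By Eq. (4), $K$ is the average of $(1+\nu)(1+q^2)/(1-q^2)$ over $[0,\rho]$, with the decreasing weight $1/(1+q^2)$. The averaged function is at most

$$(1+c)\Big(1+\frac{2q^2}{1-\rho^2}\Big)+\frac{1+\rho^2}{1-\rho^2}(1-c^2)\Big(cq^2+\frac{q^4}{\rho^2}\Big).$$

This majorant increases with $q$, so its weighted average is at most its plain average. Using $\rho^2(1+\rho^2)/(1-\rho^2)<T^2/4$, we find

$$K<(1+c)\Big\{1+\frac{T^2}4\Big[\frac23+(1-c)\Big(\frac c3+\frac15\Big)\Big]\Big\}\le(1+c)(1+0.22\,\tau).$$

The last step holds because the square bracket has maximum $0.88$. Thus $K<1+\kappa_0$.

*Bounds on $A$, $B$ and $D$.* In the stated frequency range, $0.095<\gamma^2<0.147$, $0<g<0.81$ and $g^2<0.655$.

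Write $f=\Phi\circ y$, with $\Phi(y)=\arctan(Ty)/\arctan T$ and $y(t)=(t-\tau)/(1-\tau t)$. Then

$$y(t)-y(-t)=\frac{2t(1-\tau^2)}{1-\tau^2t^2},\qquad -y(t)-y(-t)=\frac{2\tau(1-t^2)}{1-\tau^2t^2}.$$

For $T\le1$, differentiation shows that $1+T^2/5\le T/\arctan T\le1+T^2/3$. In particular, $\Phi'\le1+\tau/3$. Define

$$X=\frac{(1+\tau/3)(1-\tau^2)}{1-0.147\tau^2},\qquad Y=\frac{(1+\tau/3)(1-\tau^2)}{1-0.655\tau^2}.$$

Then $0\le B\le\gamma X$ and $D\le gY$, so

$$D\le0.81\,Y,\qquad W\ge\gamma^2(1-X^2)+(\tfrac12-\gamma^2)(1-Y).\tag{14}$$

Next, $2A=\Phi(y_2)-\Phi(y_1)$, where $y_1=y(\gamma)$ and $y_2=-y(-\gamma)$. We claim that $2A\ge y_2-y_1$.

- If $y_1\le0$, this holds because $\Phi$ is odd and $\Phi(y)\ge y$ on $[0,1]$.
- If $y_1>0$, the mean of $y^2$ on $[y_1,y_2]$ is at most $(y_1+y_2)^2/3\le4\gamma^2/3<1/5$. By Jensen's inequality, the mean of $\Phi'$ is then at least $(T/\arctan T)/(1+T^2/5)\ge1$.

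Therefore

$$A\ge\frac{0.853\,\tau}{1-0.147\tau^2}.\tag{15}$$

*Sign of $G$.* Since $G$ increases, it suffices to show that

$$\frac{G(\kappa)}{\kappa}=\frac{1+D}2+\frac{\kappa^2}{3(1+\kappa)}-\frac W\kappa-\frac{A^2}{\kappa^2}<0\tag{16}$$

for some $\kappa\ge\kappa_0$. We have $\kappa_0\le\tau\mu(\tau)$, where $\mu=c/\tau+0.22(1+c)$. The Taylor coefficients of $\mu$ in $\tau$ are nonnegative, so $\mu$ is increasing and convex.

First let $\tau\le0.6$. Since $\mu(0)=0.72$ and $\mu(0.6)<0.849$, we may take $\kappa=0.72\,\tau(1+0.3\tau)$. On this range,

$$Y\le1+\tau/3-0.345\tau^2,\qquad X^2\le(1+\tau/3-0.853\tau^2)^2\le1+2\tau/3-1.59\tau^2 .$$

Equation (14) then gives $-W\le0.216\tau-0.29\tau^2$. We also use $(1+0.3\tau)^{-2}\ge\max\{1-0.6\tau+0.18\tau^2,\ 0.718\}$. The four terms of Eq. (16) satisfy

$$\frac{1+D}2\le0.905+0.135\tau-0.139\tau^2,\qquad\frac{\kappa^2}{3(1+\kappa)}\le0.173\tau^2,$$

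$$-\frac W\kappa\le0.3-0.4\tau,\qquad \frac{A^2}{\kappa^2}\ge1.403-0.842\tau+0.54\tau^2 .$$

Hence $G/\kappa\le-0.198+0.577\tau-0.506\tau^2$. This polynomial has negative discriminant, so it is negative.

Now let $\tau\ge0.6$ and take $\kappa=\kappa_0$. Here $X$ and $Y$ decrease and $X^2\le Y$, so

$$W\ge0.095(1-X^2)+0.405(1-Y).$$

On each interval below, we evaluate the bounds on $D$, $W$ and $A/\tau$ at the left endpoint, and $\mu$ and $\tau\mu$ at the right endpoint. The last row uses $\kappa_0\le5/4$ and the bound on $A$ at $\tau=0.96$. All entries are rounded in the unfavorable direction.

| $\tau$ | $\kappa\le$ | $D\le$ | $W\ge$ | $A/\kappa\ge$ | $G/\kappa<$ |
|---|---|---|---|---|---|
| $[0.60,0.72]$ | 0.651 | 0.815 | 0.030 | 0.996 | $-0.04$ |
| $[0.72,0.82]$ | 0.796 | 0.733 | 0.094 | 0.951 | $-0.03$ |
| $[0.82,0.90]$ | 0.949 | 0.604 | 0.177 | 0.897 | $-0.03$ |
| $[0.90,0.96]$ | 1.120 | 0.427 | 0.279 | 0.830 | $-0.02$ |
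| $[0.96,1)$ | 1.250 | 0.212 | 0.392 | 0.757 | $-0.04$ |

This completes the proof of Theorem 2(a).

### E. Large cooperativity

As $|C|\to\infty$, we have $\Theta\to\Theta_\infty$ and $\tau\to1$. Under the assumption of Theorem 2(b), Eq. (12) gives $|\Sigma_0|>0$ for large $|C|$.

Measure energies from $\min v$. Then $v(0)\to a=V\Theta_\infty$, while $v(x)\to0$ for every $x\not\equiv0$. Since $\beta$ is irrational, the four symmetric orbits meet $x\equiv0$ only at the center of the site reflection labeled $+$.

Each moment of $\chi$ is a polynomial in finitely many values of $v$. It therefore converges to the corresponding moment for three free chains and one chain with a single impurity of strength $a$. By Eq. (8), the limiting function $\chi$ is bounded on $[-2,2]$, equals $-1$ on $(2,\sqrt{4+a^2})$, and vanishes elsewhere.

A sufficiently high even moment of this function is negative. The same moment is then negative for large finite $|C|$, and Eq. (13) gives $|\Sigma_+|>0$. This proves Theorem 2(b). The mechanism is the one that Ref. [7] established for other peaked potentials and a positive-measure set of frequencies.

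### F. Weak coupling: number and position of the edges

Here we apply Avila's method [5]. Let $L(E,y)$ be the Lyapunov exponent when the phase has imaginary part $y$. It is even, convex and piecewise linear in $y$, with integer slopes. If $E\in\Sigma$ and the slope at $y=0^+$ vanishes, then $L(E,y)=0$ for small $y$. Such energies are called subcritical, and the spectrum there is absolutely continuous [22].

By Eq. (3), $v_k=\lambda r^{k-1}p_k$, where $p_k=\sin k\varphi/(k\sin\varphi)\in[-1,1]$. For small $r$ the spectrum lies in $|e|<7$. Put $\epsilon=\sqrt r$ and $e^{ix}=w/\epsilon$ with $|w|=1$. Then $E-v=-(\lambda w/\epsilon)(1+Q)$, where

$$Q(w)=-\frac{\epsilon e}{w}+\sum_{k\ge2}p_k(\epsilon w)^{k-1}+\sum_{k\ge1}p_k\epsilon^{3k-1}w^{-k-1}.$$

We look for a solution with $\psi_{n+1}/\psi_n=(E-v)h(w)$. This requires

$$h(w)=1-\frac{\epsilon^2e^{i\alpha}}{\lambda^2w^2\,[1+Q(w)]\,[1+Q(e^{-i\alpha}w)]\,h(e^{-i\alpha}w)}.$$

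The right side is a contraction on $\|h-1\|_\infty\le1/2$. This holds for complex $|e|\le8$, for complex $\epsilon$ smaller than an absolute constant, and for $w$ in a thin annulus. The fixed point is holomorphic in $w$, $e$ and $\epsilon$.

This solution grows, so it determines the Lyapunov exponent. For $y$ near $\ln(1/\epsilon)$ we obtain

$$L(E,y)=y+\Lambda,\qquad\Lambda=\ln\lambda+\mathrm{Re}\,\langle\ln(1+Q)+\ln h\rangle,$$

where $\langle\cdot\rangle$ is the mean over $|w|=1$.

For $E\in\Sigma$, convexity leaves two possibilities. Either the slope is $1$ down to $y=0$, and $L=\Lambda$. Or the slope vanishes near $y=0$, in which case $E$ is subcritical and $\Lambda<0$. Hence $L=\max\{0,\Lambda\}$.

The mean is even in $\epsilon$, by the substitution $(w,\epsilon)\to(-w,-\epsilon)$. It is thus a convergent power series in $r$, with uniform Cauchy bounds. Collecting the terms independent of $w$ gives

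$$\langle\ln(1+Q)\rangle=rp_2e+r^2\big[p_2^2-p_3+(p_3-\tfrac32p_2^2)e^2\big]+O(r^3),$$

$$\langle\ln h\rangle=-\frac{r^2}{\lambda^2}\big[p_2^2+2(p_2^2-p_3)\cos\alpha\big]+O(r^3).$$

Inserting $p_2=\cos\varphi$ and $p_2^2-p_3=\frac13\sin^2\varphi$ gives Eq. (7). The same error bound holds for the derivatives in $e$, so

$$\partial_e^2\Lambda=-r^2\big(\cos^2\varphi+\tfrac23\sin^2\varphi\big)+O(r^3)<0 .$$

The localized energies therefore form the intersection of $\Sigma$ with one interval.

The sum $\min_\Sigma\Lambda+\max_\Sigma\Lambda$ is continuous in $V$. It is negative at $\lambda=1/2$ and positive at $\lambda=2$. Since $\Sigma$ is infinite and $\Lambda$ is strictly concave, $\Lambda$ is not constant on $\Sigma$. Where the sum vanishes, $\Lambda$ therefore takes both signs on $\Sigma$, and this persists for nearby $V$.

For $\delta=C/2$ we have $\varphi=\pi/2$ and $v(x+\pi)=-v(x)$. Both $\Sigma$ and $\Lambda$ are then symmetric under $E\to-E$, so there are two edges. This proves Theorem 2(c).

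At $\delta=C/2$ the localized states lie between the edges $\pm E_c$, and Eq. (7) gives

$$E_c^2=\frac{3\ln\lambda}{r^2}+1-2\cos2\pi\beta+O(r).$$

The frequency thus moves the edges by an amount of order one, however weak the coupling.

If instead $|C-2\delta|\ge5|C|$, then $\cos\varphi\ge8r$ and $\Lambda$ is increasing, so there is at most one edge. In the energy convention of Eq. (1), the low-lying states localize first for $C>2\delta$, and the high-lying states for $C<2\delta$. This agrees with the inversion reported in Ref. [10] at $\delta=0$.

## IV. Conclusions

We have proved that cavity back-action produces mobility edges on the infinite lattice. At the golden mean this holds for every off-resonant pair $(C,\delta)$, and in particular on the whole line $\delta=0$ studied in Ref. [10]. For every irrational frequency and every detuning, it holds at large and at small cooperativity. At weak coupling a second edge does occur, a third cannot, and the dependence on $\beta$ is explicit. The bound (11) requires neither analyticity nor an arithmetic condition, so it applies to other even potentials as well.

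Theorem 1 gives only part of the interval of depths in which both kinds of states coexist, and it does not count the edges. At intermediate cooperativity we have not settled the sector $0<\delta/C<1$, nor frequencies outside the interval of Theorem 2(a), except where the two inequalities of Theorem 1 can be checked directly. Higher moments of $\chi$ are also explicit and may extend this range.
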